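# Five Exponents: The Square-Root Phenomena of Labeling Problems in Geometric Intersection Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many NP-hard problems can be solved in time $2^{O(n^{1-1/d})}$ on intersection graphs of $n$ similarly sized fat objects in $\mathbb R^d$. Marin and Watrigant recently exhibited two problems whose exponent is $1-1/(d+1)$ instead, and called this the *weak square-root phenomenon*. This raises two questions: which problems behave in this way, and do further exponents occur?

We answer both for all pairwise labeling problems, in which vertices have arbitrary label costs and every edge pays according to a fixed symmetric rational matrix. Each such problem is either solvable in polynomial time or has exponent $1-1/(d+\lambda)$, where $\lambda\in\{0,1,2,5/2,\infty\}$ can be read off the matrix. All five values occur. In the plane, the exponents are thus $1/2$, $2/3$, $3/4$, $7/9$ and $1$. The algorithms are deterministic and need no geometric representation. The lower bounds match them under the Satisfiability Hypothesis.

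**Keywords:** subexponential algorithms, geometric intersection graphs, valued constraint satisfaction, Potts model.

## 1 Introduction

Small separators give planar graphs their *square-root phenomenon*: many NP-hard problems can be solved on them in time $2^{O(\sqrt n)}$. Geometric intersection graphs may contain large cliques and so lack small separators, but the phenomenon often survives.

A family of subsets of $\mathbb R^d$ is *similarly sized $\beta$-fat* if each member contains a ball of diameter $1$ and lies in a ball of diameter $\beta$. We call the intersection graphs of such families *geometric graphs*. Unit disk graphs are the standard example. De Berg et al. [4] solved a wide range of problems on geometric graphs in time $2^{O(n^{1-1/d})}$.

Marin and Watrigant [14] showed that 2-Subcoloring and Two Sets Cut-Uncut have the larger exponent $1-1/(d+1)$. Their algorithms delete few vertices so that every remaining component has small independence number. They asked which other problems fit this framework, and proposed a systematic study of the independence number as a parameter.

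We carry out this study for the following family of problems. Fix a finite set $Q$ of *labels* and a symmetric matrix $M\colon Q\times Q\to\mathbb Q$.

> **$M$-Labeling**
>
> **Input:** A simple graph $G$ and, for each vertex $v$, a nonempty list $L_v\subseteq Q$ and a cost function $c_v\colon L_v\to\mathbb Q$.
>
> **Output:** A labeling $y\in\prod_v L_v$ minimizing $\operatorname{cost}(y)=\sum_v c_v(y_v)+\sum_{uv\in E(G)}M(y_u,y_v)$.

The family contains Max Cut, the Potts model, Multiway Cut with a fixed number of terminal sets, and Metric Labeling [11] for every fixed metric. Edges are unweighted, since a clique with weighted edges can encode any graph.

**The classification.** We may subtract $(M(a,a)+M(b,b))/2$ from each entry $M(a,b)$ and compensate in the vertex costs. After scaling, we assume throughout that $M$ is integral with zero diagonal. The *product* of two ordered pairs of labels is
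$$\langle(a,b),(a',b')\rangle=M(a,b')+M(b,a')-M(a,a')-M(b,b').$$

A pair $(a,b)$ is *neutral* if $M(a,b)=0$. A pair is *visible* if it has nonzero product with some neutral pair. Let $\mathcal N$ and $\mathcal V$ be the sets of neutral and of visible pairs.

A set of pairs, taken together with their reverses, is *Monge* if $Q$ has a linear order in which any two increasing pairs of the set have nonnegative product. If $Q\times Q$ is Monge, the problem reduces to a minimum cut. Otherwise, the *level* $\lambda(M)$ is given by the first row of the following table that applies.

| Condition | $\lambda(M)$ | Exponent for $d=2$ |
|---|---|---|
| $M$ has a negative entry, or $\mathcal N$ is not Monge | $\infty$ | $1$ |
| $\mathcal N\cap\mathcal V=\emptyset$ | $0$ | $1/2$ |
| $\mathcal N\cup\mathcal V$ is Monge | $1$ | $2/3$ |
| $\mathcal N\cup\{f\}$ is Monge for every pair $f$ | $2$ | $3/4$ |
| none of the above | $5/2$ | $7/9$ |

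Refutations of the Exponential Time Hypothesis have recently been announced (see [5]). We therefore use the weaker *Satisfiability Hypothesis* (SH) [16, 5]: for no $\varepsilon>0$ can 3-CNF formulas of size $s$ be decided in time $2^{O(s^{1-\varepsilon})}$.

**Theorem 1.** *Let $d\ge2$. If $Q\times Q$ is Monge, then $M$-Labeling is solvable in polynomial time. Otherwise, let $\lambda=\lambda(M)$.*

1. *For every $\beta$, $M$-Labeling can be solved deterministically in time $2^{\tilde O(n^{1-1/(d+\lambda)})}$ on intersection graphs of similarly sized $\beta$-fat objects in $\mathbb R^d$, without a representation.*
2. *Under SH, there is a $\beta$ for which no algorithm runs in time $2^{O(n^{1-1/(d+\lambda)-\varepsilon})}$ with $\varepsilon>0$, even if a representation is given.*

The weak square-root phenomenon is thus exactly level $1$, and two further subexponential levels lie above it. As in [4, 14], objects are not required to be connected. Our lower bounds use connected objects for $d\ge3$, but disconnected ones for $d=2$.

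**Examples.** Max Cut has level $\infty$. Every metric that does not embed in a line has level $0$. In particular, the Potts model with any fixed number of labels can be solved in time $2^{\tilde O(\sqrt n)}$ on unit disk graphs, where we know of no earlier subexponential algorithm. The matrix
$$\begin{pmatrix}0&0&t&1\\0&0&0&s\\t&0&0&1\\1&s&1&0\end{pmatrix}$$
has level $1$, $2$, $5/2$ and $\infty$ for $(s,t)=(1,2)$, $(1,1)$, $(2,1)$ and $(0,1)$, respectively.

**A win/win approach.** Levels $1$, $2$ and $5/2$ come from combining the separator of [14] with new algorithms parameterized by the independence number $\alpha$.

**Theorem 2.** *If $\lambda=\lambda(M)\in\{2,5/2\}$, then $M$-Labeling can be solved on all graphs in time $2^{\tilde O(\alpha^{1/\lambda}n^{1-1/\lambda})}$. Under SH, the exponent of $n$ is optimal even for bounded $\alpha$. If $\lambda(M)=1$, then $M$-Labeling can be solved on geometric graphs in time $2^{\tilde O(\alpha)}$.*

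These algorithms rest on a stability property of optimal labelings. Suppose that many vertices are almost indifferent between the two labels of a non-neutral pair. If they spanned many edges, relabeling them together would lower the cost. So they span few edges, and when $\alpha$ is small there are few of them. We use guessed samples to discard the labels that are clearly bad, and stability makes the next sample more accurate.

Guessing the labels of a sample goes back to the approximation schemes of [2, 9]. The repeated shrinking of lists is in the spirit of graph containers [12].

**Lower bound framework.** As in [14], we spread constraints over a grid and connect them by wires that share cliques. The level is determined by how many constraints fit at one grid point. For level $5/2$ we combine Hadamard matrices with a parametric minimum cut on $T^{o(1)}$ nodes whose value is exactly a discrete parabola with $T$ pieces. Parametric cuts with many breakpoints were first constructed by Carstensen [6], but we must also control every slope.

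**Earlier classifications.** On general graphs, the boundary of polynomial-time solvability is known from Kolmogorov and Živný [13], whose graph of label pairs we also use. Tight bounds in terms of treewidth appear in [8]. Okrasa and Rzążewski [15] classified weighted homomorphisms on string graphs, with edge weights in the input.

The closest work is that of Kisfaludi-Bak, Okrasa and Rzążewski [10] on list homomorphisms, that is, on hard constraints. For similarly sized fat objects in the plane, they obtain time $2^{O(n^{2/3}\log n)}$ when the target has no reflexive triangle, and show that this condition cannot be dropped.

## 2 Preliminaries

**Graph notations.** We write $V=V(G)$, $n=|V|$, and $E(P)$ for the set of edges inside $P\subseteq V$. Constants may depend on $M$, $d$ and $\beta$. The notation $\tilde O$ hides powers of $\log n$, and running times omit polynomial factors in the input size. By Turán's theorem,
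$$|P|=O\bigl(\alpha(G[P])+\sqrt{\alpha(G[P])\,|E(P)|}\bigr).\tag{1}$$

**Pairs.** The reverse of a pair $e$ is $\bar e$, and pairs $(a,a)$ are *trivial*. The product is symmetric, and it is additive for the operation $(a,b)+(b,c)=(a,c)$. In particular, reversing one argument changes its sign. Moreover,
$$\langle(a,b),(a,b)\rangle=2M(a,b),\qquad\langle(a,b),(b,c)\rangle=M(a,c)-M(a,b)-M(b,c).$$

Given an order on $Q$, an edge $uv$ is *submodular* if each increasing pair in $L_u$ has nonnegative product with each increasing pair in $L_v$. If all edges are submodular, then the cost is a submodular function on a product of chains, and it can be minimized in polynomial time [7].

Let $\Gamma$ be the graph on the nontrivial pairs in which $e$ and $f$ are adjacent when $\langle e,f\rangle>0$. Reversal is an automorphism of $\Gamma$.

**Lemma 3.** *A set $\mathcal P$ closed under reversal is Monge if and only if $\Gamma[\mathcal P]$ has no walk from a pair to its reverse.*

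*Proof.* In a witnessing order, all neighbors in $\mathcal P$ of an increasing pair are increasing, so there is no such walk.

Conversely, choose one from every two mutually reverse components of $\Gamma[\mathcal P]$, and let $\mathcal P^+$ be their union. All products within $\mathcal P^+$ are nonnegative. Fix a label $a_0$ and sort the labels by $\Psi(a)=\sum_{f\in\mathcal P^+}\langle(a_0,a),f\rangle$. If $(a,b)\in\mathcal P^+$, then $\Psi(b)\ge\Psi(a)$, with equality only if $(a,b)$ has product zero with all of $\mathcal P$. So every increasing pair of $\mathcal P$ lies in $\mathcal P^+$ or has product zero with all of $\mathcal P$. ∎

**Lemma 4.** *If $e$ and $f$ each have nonzero product with some pair, then some pair has nonzero product with both.*

*Proof.* Let $\langle e,(a,b)\rangle\ne0$, and suppose that $\langle f,(a,b)\rangle=0$. By additivity, there is a label $c$ with $\langle f,(a,c)\rangle=\langle f,(b,c)\rangle\neq0$. One of these two pairs has nonzero product with $e$. ∎

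**Blocks.** The *blocks* are the connected components of the graph on $Q$ formed by the neutral pairs. A pair is *internal* if its labels lie in the same block.

**Lemma 5.** *Let $M\geq0$, and fix an order witnessing that $\mathcal N$ is Monge. Every increasing internal pair is a sum of increasing neutral pairs.*

*Proof.* Join its labels by a shortest neutral path $a_0,\dots,a_r$. Consecutive steps have product $M(a_{i-1},a_{i+1})>0$, so all steps have the same direction. ∎

Consequently, the internal pairs can be added to any Monge set containing $\mathcal N$ without changing the order. Also, an invisible pair has product zero with every internal pair.

## 3 Separators and list reduction

### 3.1 The separator theorem

Let $G$ be a geometric graph. As in [4], take a maximal independent set and assign every other vertex to a neighbor in it. The resulting parts are the *cells*. Two cells are adjacent if an edge joins them.

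By a volume argument, each cell has independence number $O(1)$, and $O(r^d)$ cells lie within distance $r\geq1$ of any given cell. We use the following weighted form of the separator of [14]. It loses logarithmic factors and is proved by standard ball growing [3].

**Lemma 6.** *Let $\mathcal C$ be a set of cells with weights in $[1,n]$, and let $p\ge1$. In polynomial time, we can delete at most a $1/p$ fraction of the weight so that each remaining component of $\mathcal C$ has $O((p\log n)^d)$ cells.*

*Proof.* Grow a ball around any remaining cell until the next layer weighs at most $1/p$ times the ball. This happens at radius $O(p\log n)$. Delete that layer, set the ball aside, and repeat. ∎

### 3.2 Shrinking the lists

In this subsection and in Section 4, the level is finite. Thus $M\ge0$ and $\mathcal N$ is Monge.

Let $x$ be the lexicographically first optimal labeling. Our algorithms *guess* information about $x$: they try all possibilities up to the stated number of bits and return the best labeling found. We analyze the branch in which all guesses are right. In that branch, the lists shrink but always contain the labels $x_v$.

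For $X\subseteq V$, define
$$g_v^X(a)=\sum_{u\in N(v)\cap X}M(a,x_u),\qquad h_v=c_v+g_v^V,\qquad \delta_v(a)=h_v(a)-h_v(x_v)\ge0.$$
For a labeling $y$, write $\vec y_v=(x_v,y_v)$. Expanding each edge term gives
$$0\le\operatorname{cost}(y)-\operatorname{cost}(x)=\sum_v\delta_v(y_v)-\sum_{uv\in E(G)}\langle\vec y_u,\vec y_v\rangle.\tag{2}$$

A vertex is *mixed* if its list meets at least two blocks. Once few vertices are mixed, we can guess their labels. The rest of the instance is then submodular by Lemma 5.

An edge $uv$ is *live* if $\langle(x_u,b),(x_v,c)\rangle>0$ for some $b\in L_u$ and $c\in L_v$. Let $\operatorname{live}(v,X)$ count the live edges from $v$ to $X$. A function $\tilde g$ *$\epsilon$-approximates* $g$ on $L_v$ if any two values of $\tilde g-g$ on $L_v$ differ by at most $\epsilon$.

**Lemma 7 (estimation).** *Let $X\subseteq V$, $s\ge1$ and $0<\eta\le1/2$. By guessing $\tilde O(s)$ bits, we can compute for every vertex $v$ a number $\epsilon_v$ and an $\epsilon_v$-approximation of $g_v^X$ on $L_v$, where*
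$$\epsilon_v=O\Bigl(\eta\operatorname{live}(v,X)+\frac{|X|\log n}{\eta s}\Bigr).$$

*Proof.* For $a,b\in L_v$, let
$$D_v(a,b)=\sum_{u\in N(v)\cap X}\ \max_{c\in L_u}\langle(a,b),(x_u,c)\rangle.$$
Each term is nonnegative, bounded, and determined by $x_u$. The quantity
$$g^X_v(b)-g^X_v(a)-D_v(a,b)=\sum_{u\in N(v)\cap X}\ \min_{c\in L_u}\bigl(M(b,c)-M(a,c)\bigr)$$
is known, so it suffices to estimate $D_v$.

Sample each vertex of $X$ with probability $\min(1,s/|X|)$, and let $\tilde D_v(a,b)$ be the rescaled sum over the sample. By the inequalities of Bernstein and Markov, some sample of size $O(s)$ satisfies
$$|\tilde D_v(a,b)-D_v(a,b)|\le\eta D_v(a,b)+\tau\quad\text{for all }v,a,b,\qquad\text{where }\tau=O\Bigl(\frac{|X|\log n}{\eta s}\Bigr).$$
We guess this sample and its labels.

For each $v$, choose $a\in L_v$ minimizing $D^*=\max_b\tilde D_v(a,b)$. Then $D_v(a,b)\le2(D^*+\tau)$ for every $b$. So we know each difference $g_v^X(b)-g_v^X(a)$ up to an error of $2\eta D^*+2\tau$, and we may take $\epsilon_v=4\eta D^*+4\tau$.

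Finally, $x_v$ was a candidate for $a$, and only live edges contribute to $D_v(x_v,b)$. Hence $D^*=O(\operatorname{live}(v,X)+\tau)$. ∎

Given an $\epsilon_v$-approximation $\tilde h_v$ of $h_v$, to *prune* $v$ means to delete every label $b$ with $\tilde h_v(b)>\min\tilde h_v+\epsilon_v$. The label $x_v$ survives, and every surviving label $b$ satisfies $\delta_v(b)\le2\epsilon_v$.

**Lemma 8 (stability).**

1. *After all vertices of a set $Y$ are pruned, $Y$ spans $O(\sum_{v\in Y}\epsilon_v)$ live edges.*
2. *If a set $U$ of mixed vertices spans $\Lambda$ live edges and $\alpha(G[U])\le\alpha$, then $|U|=O(\alpha+\sqrt{\alpha\Lambda})$.*

*Proof.* (1) For a pair $e=(a,b)$, let $P_e=\{v\in Y:x_v=a,\ b\in L_v\}$. Fix pairs $e,f$ with $\langle e,f\rangle>0$. Split $Y$ at random into two parts. Relabel along $e$ the vertices of $P_e$ in the first part, and along $f$ the vertices of $P_f$ in the second.

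All products in (2) are nonnegative, because $\langle e,e\rangle,\langle f,f\rangle\geq0$. Each edge between $P_e$ and $P_f$ contributes at least $1$ with probability at least $1/4$. So there are at most $8\sum_Y\epsilon_v$ such edges. Now sum over $e$ and $f$.

(2) For each $v\in U$, choose $b_v\in L_v$ outside the block of $x_v$. Group the vertices by the non-neutral pair $(x_v,b_v)$. Every edge inside a group is live, so we can apply (1) to each group. ∎

The last tool is a form of Topkis's monotonicity argument [17]. Labelings are compared coordinatewise.

**Lemma 9 (sandwich).** *Let $F$ be a function on the labelings of a set $Y$ that is a sum of vertex terms and of known submodular edge terms. Suppose that $F(z)\ge F(x)$ for all $z\le x$. Given $\epsilon_v$-approximations of the vertex terms, we can compute in polynomial time a labeling $y\ge x$ with $F(y)\le F(x)+O(1+\sum_{v\in Y}\epsilon_v)$.*

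*Proof.* Subtract $(\epsilon_v+1/n)\operatorname{rank}(y_v)$ from each approximate vertex term, and let $y$ minimize the resulting function. This function equals $F+\sum_v\pi_v$, where $\pi_v$ is strictly decreasing on $L_v$ and varies by $O(\epsilon_v+1/n)$. Comparing $y$ with $x$ gives the bound on $F(y)$.

By submodularity, $F(x\vee y)-F(y)\le F(x)-F(x\wedge y)\le0$. If $y\not\ge x$, then $x\vee y$ would be strictly better than $y$. ∎

## 4 The algorithms

Unless stated otherwise, $\eta$ is a sufficiently small constant. In Sections 4.1 and 4.2 the graph is arbitrary, and we first compute $\alpha$ in time $n^{O(\alpha)}$.

### 4.1 Level 5/2

**Proposition 10.** *If $\lambda(M)=5/2$, then $M$-Labeling can be solved in time $2^{\tilde O(\alpha^{2/5}n^{3/5})}$.*

*Proof.* Let $s=\alpha^{2/5}n^{3/5}$, so that $\alpha\le s\le n$ and $(n/s)^{3/2}=s/\alpha$. In one round, we apply Lemma 7 with $X=V$ and prune every vertex. By Lemma 8, the number $\Lambda$ of live edges becomes at most $\Lambda/2+\tilde O(n^2/s)$. After $O(\log n)$ rounds, $\Lambda=\tilde O(n^2/s)$.

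Run one more round with $\eta=\frac12\sqrt{s/n}$, and let $U$ be the set of vertices that are still mixed. The number of live edges inside $U$ is
$$O\Bigl(\sum_{v\in U}\epsilon_v\Bigr)=\tilde O\Bigl(\frac{\eta n^2}{s}+\frac{|U|\,n}{\eta s}\Bigr)=\tilde O\Bigl(\frac s\alpha\,(s+|U|)\Bigr).$$
Lemma 8 gives $|U|=\tilde O(\sqrt{s(s+|U|)})$, and hence $|U|=\tilde O(s)$. We guess the labels of $U$ and solve the rest in polynomial time. ∎

### 4.2 Level 2

**Proposition 11.** *If $\lambda(M)=2$, then $M$-Labeling can be solved in time $2^{\tilde O(\sqrt{\alpha n})}$.*

*Proof.* Let $s=\sqrt{\alpha n}$. For every nontrivial pair $f$, fix an order $<_f$ witnessing that $\mathcal N\cup\{f\}$ is Monge, in which $f$ is increasing.

At the start of a round, let $U$ be the set of mixed vertices and let $R=V\setminus U$. Let $\Lambda$ count the live edges with an end in $U$. The round has three steps.

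1. Apply Lemma 7 with $X=V$ for the vertices of $U$, and with $X=U$ for those of $R$. The total error is $\mathcal E=\sum_v\epsilon_v=O(\eta\Lambda)+\tilde O(n|U|/s)$.
2. For each $f$, apply Lemma 9 with the order $<_f$ to the cost as a function of the labels of $R$, with $U$ labeled by $x$. Its edges are submodular by Lemma 5, and its vertex terms are $c_w+g_w^U$. We obtain a labeling $y^f\ge_fx$ of $R$ whose cost exceeds the optimum by $O(1+\mathcal E)$.
3. Prune all of $U$. For every $w\in R$ and every $f$, delete from $L_w$ the labels above $y^f_w$ in the order $<_f$.

We claim that only $O(1+\mathcal E)$ live edges with an end in $U$ remain. For edges inside $U$, this is Lemma 8.

For the other edges, fix $f=(a,b)$ and let $P_f=\{v\in U:x_v=a,\ b\in L_v\}$. Label $R$ by $y^f$, label $P_f$ by $b$, and leave the rest of $x$ unchanged. Since $\langle f,f\rangle\ge0$, identity (2) gives
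$$\sum_{\substack{vw\in E(G)\\ v\in P_f,\ w\in R}}\langle f,(x_w,y_w^f)\rangle=O(1+\mathcal E).$$
Every term is nonnegative by Lemma 5. Suppose that $vw$ is live because $\langle f,(x_w,c)\rangle>0$ for a surviving label $c\in L_w$. Then $c\le_fy_w^f$, so additivity and Lemma 5 show that the term of $vw$ is at least $1$. Summing over $f$ proves the claim.

By Lemma 8, $n|U|/s=O(n+\sqrt{n\Lambda})$. Hence a round replaces $\Lambda$ by at most $\Lambda/2+\tilde O(n)$. After $O(\log n)$ rounds we have $\Lambda=\tilde O(n)$, so $|U|=\tilde O(s)$. We guess the labels of $U$ and solve the rest. ∎

### 4.3 Level 1

**Proposition 12.** *If $\lambda(M)=1$, then $M$-Labeling can be solved in time $2^{\tilde O(k)}$ on a geometric graph with $k\le\alpha$ cells.*

*Proof.* Fix an order witnessing that $\mathcal N\cup\mathcal V$ is Monge. For $P\subseteq V$, let $\|P\|^2=\sum_K|P\cap K|^2$, summed over the cells $K$. By Cauchy–Schwarz, the bounded degree of the cells, and (1) applied in each cell,
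$$|P|^2\le k\|P\|^2,\qquad|E(P)|=O(\|P\|^2),\qquad\|P\|^2=O(|E(P)|+k).\tag{3}$$

At the start of a round, let $U$ be the set of mixed vertices. Apply Lemma 7 with $X=U$ and $s=\eta^{-2}k\log n$. By (3), $\mathcal E=\sum_{v\in U}\epsilon_v=O(\eta\|U\|^2)$. Define
$$F(y)=\operatorname{cost}(y)+\sum_{uv\in E(U)}\langle\vec y_u,\vec y_v\rangle.$$
Up to a constant, $F$ arises from the cost by dropping the edges inside $U$ and adding $g_v^U$ to $c_v$ for each $v\in U$. So we know its vertex terms up to $\epsilon_v$ on $U$, and exactly elsewhere.

Every remaining edge has an end whose list lies in one block. Invisible pairs have product zero with internal pairs, which yields three properties.

- **(F1)** Every edge of $F$ is submodular.
- **(F2)** Let $v\in U$ and let $(a,b)$ be invisible. Changing $y_v$ from $a$ to $b$ changes $F$ by $h_v(b)-h_v(a)$, whatever the other labels are. We know this difference up to $\epsilon_v$.
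- **(F3)** Let $z\ge x$ or $z\le x$, and let $Z=\{v\in U:\vec z_v\in\mathcal V\}$. Then
$$F(z)-F(x)\ \ge\sum_{uv\in E(Z)}\langle\vec z_u,\vec z_v\rangle,$$
and all terms of this sum are nonnegative.

To see (F3), reset the vertices of $U\setminus Z$ to their labels in $x$. By (F2), this does not increase $F$. Then use the optimality of $x$.

The round has two steps.

1. For $v\in U$, delete $b$ from $L_v$ if, for some $a\in L_v$ with $(a,b)$ invisible, the estimate of $h_v(b)-h_v(a)$ exceeds $\epsilon_v$. The label $x_v$ survives, and $|h_v(a)-h_v(b)|\le2\epsilon_v$ for every surviving invisible pair $(a,b)$.
2. Apply Lemma 9 to $F$, with the order and with its reverse. This gives $y^-\le x\le y^+$ with $F(y^\pm)\le F(x)+O(1+\mathcal E)$. Delete all labels outside the intervals $[y_v^-,y_v^+]$.

Let $U'$ be the set of vertices that are still mixed. For each $v\in U'$, choose $b_v\in L_v$ outside the block of $x_v$. Group $U'$ by the non-neutral pair $(x_v,b_v)$. We show that the group $P$ of a pair $f=(a,b)$ spans $O(1+\mathcal E)$ edges.

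If $f$ is invisible, then $\delta_v(b)\le2\epsilon_v$ on $P$. Relabeling $P$ by $b$ and applying (2) gives the bound.

Otherwise, assume by symmetry that $a<b$. Obtain $z$ from $y^+$ by setting $z_v=b$ for each $v\in P$ such that $(b,y_v^+)$ is invisible. Then $z\geq x$, and $F(z)\le F(x)+O(1+\mathcal E)$ by (F2). For $v\in P$, the pair $\vec z_v$ is the sum of $f$ and a pair that is either trivial or visible and increasing. So $\vec z_v$ is visible, and $\langle\vec z_u,\vec z_v\rangle\ge\langle f,f\rangle\ge1$ for all $u,v\in P$. Now (F3) gives the bound.

By (3), $\|U'\|^2=O(\mathcal E+k)\le\|U\|^2/2+O(k)$. After $O(\log n)$ rounds, $\|U\|^2=O(k)$, and so $|U|=O(k)$. We guess the labels of $U$ and solve the rest. ∎

**Proof of Theorem 1(1) for $\lambda\in\{1,2,5/2\}$.** Apply Lemma 6 with weights $|K|$ and $p=n^{1/(d+\lambda)}$. This deletes at most $n/p$ vertices. We guess their labels and absorb them into the costs of their neighbors. Each remaining component has independence number $\tilde O(p^d)$. By Propositions 10–12, it can be solved in time
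$$2^{\tilde O(p^{d/\lambda}n^{1-1/\lambda})}=2^{\tilde O(n/p)}.\qquad∎$$

### 4.4 Level 0

At level $0$, any two internal pairs have product zero. This lets us run the rounds locally.

Let $r=\lceil2\log_2 n\rceil+1$. For a cell $K$, let $B_i$ be the union of the cells within distance $i$ of $K$, and let $n_K=|B_r|$. Then $\alpha(G[B_r])=\tilde O(1)$ and $\sum_Kn_K=\tilde O(n)$.

**Lemma 13.** *If $\lambda(M)=0$, then in time $2^{\tilde O(\sqrt{n_K})}$ we can list a family $\mathcal F_K$ of labelings of $K$ that contains the restriction of $x$ to $K$.*

*Proof.* Let $s=\sqrt{n_K}$. We run a round for each $i=r-1,\dots,1$. At its start, let $U$ be the set of mixed vertices of $B_{i+1}$, and let $\Lambda_{i+1}$ count the live edges inside $B_{i+1}$. By Lemma 8, $|U|=\tilde O(1+\sqrt{\Lambda_{i+1}})$.

For a mixed vertex $v\in B_i$, we approximate $h_v$ by Lemma 7 with $X=B_{i+1}$. For an unmixed vertex $v\in B_i$, the contribution of its unmixed neighbors to $h_v$ is known up to an additive constant, so $X=U$ suffices. We then prune all of $B_i$. By Lemma 8,
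$$\Lambda_i=O(\eta\Lambda_{i+1})+\tilde O(|U|\,n_K/s)\le\Lambda_{i+1}/2+\tilde O(n_K).$$

In the end, $B_1$ has $\tilde O(s)$ mixed vertices, and we guess their labels. For every $v\in K$, the function $h_v$ is now known on $L_v$ up to a constant. By the choice of $x$, the label $x_v$ is its first minimizer. ∎

**Proof of Theorem 1(1) for $\lambda=0$.** We minimize the cost over the labelings that agree with a member of $\mathcal F_K$ on every cell $K$. We do so recursively on a set of $k$ cells.

Give each cell the weight $\sqrt{n_K}$. By Cauchy–Schwarz, the total weight is $\tilde O(\sqrt{kn})$. Apply Lemma 6 with $p=ck^{1/d}/\log n$, where the constant $c>0$ is small enough that each remaining component has at most $k/2$ cells. If $p<1$, delete all cells. In both cases, as $k\le n$ and $d\ge2$, the deleted weight is
$$\tilde O(k^{1/2-1/d}\sqrt n)=\tilde O(n^{1-1/d}).$$

Try all members of $\mathcal F_K$ for the deleted cells, and recurse on each component separately. The recursion has depth $O(\log n)$, so the total time is $2^{\tilde O(n^{1-1/d})}$. ∎

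For $\lambda=\infty$, exhaustive search gives the claimed bound.

## 5 Matching lower bounds

### 5.1 Overview

We reduce from Max Cut on a graph $H$ with $m$ edges, maximum degree $6$ and no isolated vertices. There is a linear-size reduction from 3-SAT to this problem (see [15]), so SH excludes time $2^{O(m^{1-\varepsilon})}$. We aim for instances with $m\ge n^{1-1/(d+\lambda)-o(1)}$.

**Spin systems.** Every vertex $v$ will have a *type* $e_v=(a,b)$ and the list $\{a,b\}$. Its *spin* $\sigma_v$ is $-1$ for the label $a$ and $+1$ for the label $b$. Up to terms that depend on at most one spin, an edge $uv$ costs $-\frac14\langle e_u,e_v\rangle\sigma_u\sigma_v$. By choosing the vertex costs, we can therefore express the *energy*
$$-\sum_{uv\in E(G)}\langle e_u,e_v\rangle\sigma_u\sigma_v+\sum_v\phi_v\sigma_v$$
with arbitrary *fields* $\phi_v$. Fields are zero unless specified. We call $\langle e_u,e_v\rangle$ the *coupling* of the edge $uv$.

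Minimizing over the inner spins of a path leaves, up to a constant, a single coupling between its ends. Its sign is the product of the signs along the path, and its absolute value is the smallest absolute value along the path.

**Representation.** A spin system is *grid-like* if its vertices are placed on points of $\mathbb Z^d$ so that:

- every edge joins equal or adjacent points;
- the vertices of non-neutral type at each point are covered by $O(1)$ cliques.

**Lemma 14.** *After adding edges of coupling zero, a grid-like system becomes a geometric graph with $\beta=O(1)$. For $d\geq3$, the objects can be chosen connected.*

*Proof.* At each point, turn the vertices of each neutral type into a clique. The new edges have coupling zero, and the vertices at each point now split into $O(1)$ cliques.

Give each grid point a cube of constant side containing disjoint balls of diameter $1$, one for each clique. Give each edge a private point, outside the balls, in the cube of one of its ends. The object of a vertex is the ball of its clique together with the points of its edges. For $d\ge3$, join these points to the ball by arcs in general position that avoid the other balls. ∎

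**Wires and gates.** Fix types $e_1,e_2$ with $\langle e_1,e_2\rangle>0$. A *wire* is a path whose types alternate between $e_1$ and $e_2$, with both ends of type $e_1$.

A *bank of $w$ gates* is a spin system with $2w$ distinguished vertices of type $e_1$, its *ports*, that has two properties:

- Its non-neutral vertices are covered by $O(1)$ cliques.
- Given the spins $\pi_i,\pi_i'$ of the ports, its minimum energy is $\mu\sum_{i=1}^w\pi_i\pi_i'$ plus a known constant, where $\mu>0$ depends only on $M$.

For example, a path whose types follow a walk in $\Gamma$ from $e_1$ to $\bar e_1$ is a bank with one gate. We read its last vertex as having type $e_1$ by negating its spin. We call this a *simple gate*.

Represent each vertex of $H$ by a vertex of type $e_1$. Give each edge $uv$ of $H$ its own gate, and join $u$ and $v$ to the two ports by wires. The minimum energy is then a known constant plus a positive multiple of $\min_\sigma\sum_{uv\in E(H)}\sigma_u\sigma_v$. It therefore determines the maximum cut of $H$.

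When $e_1$ and $e_2$ are neutral, any number of wires may pass through a point. We then put one bank on each point of $[L]^d$, where $L^dw\ge m$. We place the vertices of $H$ arbitrarily and route the wires along shortest grid paths. The wires use $O(mL)$ vertices in total.

### 5.2 Levels ∞, 0 and 1

**Level ∞.** Suppose that $M$ has a negative entry, and give all vertices a type $e$ with $\langle e,e\rangle<0$. Color $H$ properly with $7$ colors. Add $|X|$ new vertices to each color class $X$, and make the enlarged class a clique.

Up to a constant, the energy of this clique is a positive multiple of the square of its total spin. The new vertices can always make that total zero. So the minimum energy determines the maximum cut. Placed at a single point, this system is grid-like, and $n=O(m)$.

If instead $\mathcal N$ is not Monge, Lemma 3 gives a simple gate and wires that use only neutral types. Again we place everything at one point, and $n=O(m)$.

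**Level 0.** Lemma 3 gives a simple gate and wires, whose types may be non-neutral. It suffices to route the wires so that each point is used $O(1)$ times. We use standard permutation routing [1], as in the cube wiring of [4].

Place the vertices of $H$ on distinct points of $[L]^{d-1}\times\{0\}$, where $L=O(m^{1/(d-1)})$. Place each gate at one end of its edge. The edges of $H$ split into $O(1)$ matchings, and each matching defines a permutation of $[L]^{d-1}$.

By König's edge-coloring theorem and induction on the dimension, such a permutation can be written in polynomial time as a product of $2d-3$ permutations that each change only one coordinate. To route a permutation that changes only coordinate $j$, go up from each point $a$ to height $a_j$, travel along axis $j$, and go down. This uses every point $O(1)$ times. Thus $n=O(mL)=O(m^{d/(d-1)})$.

**Level 1.** As $\mathcal N\cap\mathcal V\ne\emptyset$, we can choose $e_1$ and $e_2$ neutral. By Lemma 3, some pair $f$ is connected to $\bar f$ in $\Gamma$. By Lemma 4, $e_1$ is connected to $f$ or to $\bar f$, and hence to $\bar e_1$. So a simple gate exists. With $w=1$ and $L=\lceil m^{1/d}\rceil$, we get $n=O(m^{(d+1)/d})$.

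### 5.3 Level 2

**Lemma 15.** *If $\lambda(M)=2$, then there are neutral wires and, for every $w$, a bank of $w$ gates with $O(w^2)$ vertices.*

*Proof.* Choose neutral types $e_1=(a,b)$ and $e_2$ with positive product. Let $\Gamma_1$ be the subgraph of $\Gamma$ formed by the edges with a neutral end, and let $C$ be its component containing $e_1$.

Some label $c$ satisfies $M(a,c)\neq M(b,c)$. Both $(a,c)$ and $(b,c)$ have nonzero product with $e_1$, and at least one of them is non-neutral. So $e_1$ has a non-neutral neighbor $f_0$.

We claim that $C$ contains non-neutral pairs $f,g$ with $\langle f,g\rangle<0$. If $C=\bar C$, take $f_0$ and $\bar f_0$. Otherwise, $C$ and $\bar C$ are disjoint. By Lemma 4, their union contains every pair of $\mathcal N\cup\mathcal V$ that is not isolated in $\Gamma$. As $\mathcal N\cup\mathcal V$ is not Monge, Lemma 3 gives an edge of $\Gamma$ between some $f\in C$ and some $\bar g\in\bar C$. This edge is not in $\Gamma_1$, so $f$ and $g$ are non-neutral, and the claim follows.

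Take a closed walk in $\Gamma_1$ through $f_0$, $f$ and $g$. Let $A$ be the sum of $\langle e,e\rangle$ over the types $e$ at its positions. Let $\kappa>A$ be a multiple of $|\langle f,g\rangle|$.

A *cluster* is built from a cycle whose types follow this walk $\kappa$ times. Its non-neutral vertices are its *hubs*, and no two hubs are adjacent. Replace the path between each two consecutive hubs by $c_0w$ parallel copies, where $c_0$ is a large constant.

Take $2w$ clusters, grouped into $w$ couples, and add the following edges.

1. Make the $2w$ copies of each hub a clique. This creates a total coupling of $\kappa A$ between any two clusters.
2. Between any two clusters, add $\kappa A/|\langle f,g\rangle|<\kappa^2$ edges from hubs of type $f$ to hubs of type $g$. Their couplings sum to $-\kappa A$.
3. Add one more such edge inside each couple.
4. Attach a port to one hub of type $f_0$ in each cluster.

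The edges leaving a cluster have total absolute coupling $O(w)$. If two of its hubs disagree, then at least $c_0w$ parallel paths are violated. So for large $c_0$, every cluster has a single spin in any minimum with fixed ports. The couplings from steps 1 and 2 then cancel. What remains is a path from port to port with one negative coupling for each couple. ∎

With $w=L=\lceil m^{1/(d+1)}\rceil$, we get $n=O(L^dw^2+mL)=O(m^{(d+2)/(d+1)})$.

### 5.4 A parabola from a small cut

To build smaller banks, we need to express a square exactly by a small submodular system.

**Lemma 16.** *Let $b\ge4$ be even, let $j\ge0$, and let $T=b^j$. We can construct disjoint sets $P,P'$ with at most $4^jb$ nodes in total, and a function*
$$\Phi(t,y)=\sum_{v\in P\cup P'}(\ell_vt+\theta_v)\,y_v+\sum_{p\in P,\,q\in P'}J_{pq}\,|y_p-y_q|,\qquad y\in\{0,1\}^{P\cup P'},$$
*with integer coefficients, $\ell_v>0$ and $J_{pq}\ge0$, such that:*

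1. *$\sum_v\ell_v=T$;*
2. *the coefficients $J$ at each node $v$ sum to at most $T\ell_v$;*
3. *$\max_y\Phi(t,y)=\sum_{i=0}^{T-1}\max(t-i,0)$ for every real $t$.*

*Proof.* For $j=0$, take a single node $p\in P$ and $\Phi=ty_p$. Now suppose that $\Phi$ is given for $T$, and write $b=2h+2$.

By (1) and (3), the all-zero vector is optimal for $t\le0$, and the all-one vector is optimal for $t\ge T$. Consider
$$\Phi^*(t,y^0,\dots,y^{2h+1})=\sum_{i=0}^{2h+1}\Phi(t-iT,y^i).$$
Its maximum is the function required for $bT$. The maximum is attained by a *regular* sequence: one with an *active* index $i$ such that all earlier vectors are all-one and all later vectors are all-zero.

We encode regular sequences with few bits. Use two counters $k\in\{0,\dots,h\}$ and $l\in\{1,\dots,h\}$, two bits $p_0,p_1$ for each $p\in P$, and four bits $q_0,q_1,q_-,q_+$ for each $q\in P'$. They represent the sequences
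$$(y_p^i)_i=(\underbrace{1,\dots,1}_{2k},p_0,p_1,0,\dots,0),\qquad(y_q^i)_i=(q_-,\underbrace{1,\dots,1}_{2l-2},q_1,q_0,0,\dots,0,q_+).$$
A regular sequence with active index $i$ is encoded with $k=\lfloor i/2\rfloor$ and with the allowed value of $l$ closest to $\lceil i/2\rceil$.

For $p\in P$ and $q\in P'$, let $\Pi_{pq}=A_0+A_1-1+A_-+A_+$. Here, with $[\cdot]$ denoting an indicator,
$$A_0=|p_0-q_0|+[k=0](1-p_0),\qquad A_1=|p_1-q_1|+[k=h]\,p_1,$$
$$A_-=[k=0](1-p_0)+(1-q_-)(2p_0-1),\qquad A_+=[k=h]\,p_1+q_+(1-2p_1).$$

**Claim.** *Let $t_i=|y_p^i-y_q^i|$. Then $\Pi_{pq}\le\sum_it_i$, with equality for the encodings of regular sequences.*

*Proof of the claim.* If $k=0$, then $A_-=|p_0-q_-|=t_0$. Otherwise, $A_-\le1-q_-=t_0$. In the same way, $A_+\le t_{2h+1}$. It remains to bound $A_0+A_1-1$ by terms $t_i$ with distinct indices in $\{1,\dots,2h\}$.

- Suppose that $l>k$. Then $A_0-1\le q_0=t_{2l}$, and $A_1=|p_1-q_1|$. The latter equals $t_{2k+1}$ if $l=k+1$, and is at most $t_{2k+2}=1$ otherwise.
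- Suppose that $l\le k$. Then $A_1-1\le1-q_1=t_{2l-1}$, and $A_0=|p_0-q_0|$. The latter equals $t_{2k}$ if $l=k$, and is at most $t_{2k-1}=1$ otherwise.

For a regular sequence with active index $i$, the sum equals $t_i$. The values of $(A_0,A_1,A_-,A_+)$ are as follows, and each case gives equality.

| Active index $i$ | $(A_0,A_1,A_-,A_+)$ |
|---|---|
| $0$ | $(1,0,t_i,0)$ |
| odd, less than $2h+1$ | $(1,t_i,0,0)$ |
| even, positive | $(t_i,1,0,0)$ |
| $2h+1$ | $(0,1,0,t_i)$ |

This proves the claim. ◁

Write the counters in unary, with non-increasing bits: $k=\kappa_1+\dots+\kappa_h$ and $l=1+\kappa'_1+\dots+\kappa'_{h-1}$. The bits $\kappa'_a$ are omitted if $P'$ is empty. The contribution of $p\in P$ to the linear part of $\Phi^*$ is
$$\sum_a\kappa_a\bigl(2\ell_pt+2\theta_p-(4a-3)T\ell_p\bigr)+(\ell_pt+\theta_p)(p_0+p_1)-T\ell_pp_1-2T\ell_p(p_0+p_1)\sum_a\kappa_a.$$
The contribution of $q\in P'$ is analogous. It has $4a-1$ in place of $4a-3$, the quadratic term $-2T\ell_q(q_0+q_1)\sum_a\kappa'_a$, and a term of slope $\ell_q$ for each of its four bits.

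Let $\Phi'$ be the sum of these expressions and of $\sum J_{pq}\Pi_{pq}$, with $[k=0]$ replaced by $1-\kappa_1$ and $[k=h]$ replaced by $\kappa_h$. We now allow all bits to be arbitrary.

If the bits $\kappa_a$ are not non-increasing, sorting them raises the linear part by at least $4T\sum_P\ell_p$. It lowers $\sum J_{pq}\Pi_{pq}$ by at most $4\sum J_{pq}$, which is no larger by (2). Sorting the bits $\kappa'_a$ cannot lower $\Phi'$. So the claim gives $\max\Phi'=\max\Phi^*$, which is property (3) for $bT$.

Put the bits $p_0,p_1,\kappa'_a$ on one side, and the bits $q_0,q_1,q_\pm,\kappa_a$ on the other. The function $\Phi'$ vanishes when all bits are zero. Using $-2uv=|u-v|-u-v$ for bits $u,v$, we see that it has the required form, with these coefficients:

- $J_{pq}$ on $p_0q_0$, $p_1q_1$, $p_0q_-$ and $p_1q_+$;
- $T\ell_q$ on $\kappa'_aq_0$ and $\kappa'_aq_1$;
- $T\ell_p$ on $\kappa_ap_0$ and $\kappa_ap_1$, reduced by $\sum_qJ_{pq}\le T\ell_p$ on $\kappa_1p_0$ and $\kappa_hp_1$.

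Each $\kappa_a$ has slope $2\sum_P\ell_p$, and each $\kappa'_a$ has slope $2\sum_{P'}\ell_q$. So the slopes sum to $bT$. At every node, the coefficients sum to at most $(h+2)T\le bT$ times its slope. Finally, the number of nodes grows from $r$ to at most $4r+b$, which gives the bound $4^jb$. ∎

### 5.5 Level 5/2

At this level, $\mathcal N$ is Monge but $\mathcal N\cup\{f\}$ is not, for some non-neutral pair $f$. By Lemma 3, the graph $\Gamma[\mathcal N\cup\{f,\bar f\}]$ has a walk from $f$ to $\bar f$. The interior of a shortest such walk is a walk $e_1,\dots,e_r$ of neutral pairs with
$$\langle f,e_1\rangle>0>\langle f,e_r\rangle.$$
In particular, $r\ge2$. We use $e_1,e_2$ for the wires, and put $\mu=\langle f,e_1\rangle$.

**Parameters.** Let $\Delta$ be a large power of two, and set:

- $b=2\lceil2^{\sqrt{\log\Delta}}\rceil$;
- $T$, the least power of $b$ with $T\ge\sqrt\Delta\log\Delta$;
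- $\gamma$, the largest multiple of $2\mu\,|\langle f,e_r\rangle|\,\langle e_1,e_2\rangle$ with $\gamma T\le\Delta$;
- $w=\Delta\lfloor\gamma/(2\langle f,f\rangle+2\mu)\rfloor$.

Then $T=\Delta^{1/2+o(1)}$ and $w=\Delta^{3/2-o(1)}$, and the function $\Phi$ of Lemma 16 has $\Delta^{o(1)}$ nodes. Let $\mathsf H$ be a Hadamard matrix of order $\Delta$. Let $\xi\in\{\pm1\}^\Delta$ be a sign vector, to be chosen later.

**The bank.** Take a clique of $2w$ vertices of type $f$, with spins $\sigma_i,\sigma_i'$ for $i\in[w]$, and attach a port to each vertex. Let $z_i=(\sigma_i-\sigma_i')/2\in\{-1,0,1\}$.

Split $[w]$ into groups of size $\Delta$, each identified with $[\Delta]$. For each group and each row $j$ of $\mathsf H$, let $u=\sum_i\mathsf H_{ji}\xi_iz_i$, summed over the group. Take a fresh copy of $\Phi$, and add the energy
$$-2\gamma\,\Phi(u+T/2,y)+\gamma(T+1)u.\tag{4}$$
We explain below how to realize this term by a graph.

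For an integer $t$, we have $\max_y\Phi(t,y)\le t(t+1)/2$, with equality when $0\le t\le T$. So, up to a known constant, the minimum of (4) over $y$ is at least $-\gamma u^2$, with equality when $|u|\le T/2$. By orthogonality, the values $u^2$ over all groups and rows sum to $\Delta\sum_iz_i^2$.

Suppose that exactly $\nu$ indices have $z_i=0$. We compare the three parts of the energy with their values for $\nu=0$.

- The lower bound for the terms (4) rises by $\gamma\Delta\nu$.
- The energy of the clique is $-\frac12\langle f,f\rangle\bigl(\sum_i(\sigma_i+\sigma'_i)\bigr)^2$ plus a constant. It falls by at most $2\langle f,f\rangle w\nu$.
- The two port edges of index $i$ have energy at least $\mu(\pi_i\pi_i'-1)$ if $z_i\ne0$, with equality when $z_i=\pi_i$. If $z_i=0$, their energy is at most $2\mu$ below this bound.

Our choice of $w$ gives $\gamma\Delta\ge2\langle f,f\rangle w+2\mu$. Therefore the total energy is always at least $\mu\sum_i\pi_i\pi_i'$ plus a known constant. Equality is attained at $z_i=\pi_i$, provided that every row satisfies $|u|\le T/2$.

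**Realizing (4).** Give a node of $\Phi$ the spin $2y_v-1$ if it lies in $P$, and $1-2y_v$ if it lies in $P'$. Then (4) consists of fields and two kinds of couplings:

- couplings $\gamma J_{pq}\geq0$ between nodes;
- couplings $\pm\gamma\ell_v/2$ between a node $v$ and each of the $2\Delta$ clique vertices of its group.

The total absolute coupling at a node is at most $\gamma T^2+\gamma T\Delta\le2\Delta^2$. A field exceeding this bound fixes the optimal spin of the node. Truncating such a field to $\pm2\Delta^2$ therefore changes the minimum only by a known constant, and we do so.

Replace each node by $r$ layers of $B=c_0\Delta$ vertices, where $c_0$ is a large constant. The layers have types $e_1,\dots,e_r$, and consecutive layers are completely joined. Spread the field of the node evenly over these vertices. Then realize the couplings as follows.

- For a positive coupling with a clique vertex, join that vertex to $\gamma\ell_v/(2\mu)\le\Delta$ vertices of layer $1$.
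- For a negative one, join it to $\gamma\ell_v/(2|\langle f,e_r\rangle|)\le\Delta$ vertices of layer $r$.
- For a coupling $\gamma J_{pq}$, add $\gamma J_{pq}/\langle e_1,e_2\rangle$ edges between layer $1$ of $p$ and layer $2$ of $q$, with degrees as equal as possible.

A vertex of a layer receives at most $2\Delta$ edges of the first two kinds, and at most $\gamma T^2/B+\Delta^{o(1)}\le\Delta$ of the third. So its field and its couplings to vertices outside its node total $O(\Delta)$, independently of $c_0$.

Within the layers of one node, every set $S$ of at most half the vertices has $\Omega(B|S|)$ boundary edges. For large $c_0$, flipping the minority spins of a node therefore lowers the energy. Hence every node has a single spin in any minimum, and the graph realizes (4).

The bank has $w$ rows in total, and so $w\Delta^{1+o(1)}$ vertices. Its non-neutral vertices form one clique.

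**The reduction.** Let $\Delta$ be the least power of two with $\Delta^dw\ge m$, and use the grid of side $L=\Delta$. Then
$$m=\Delta^{d+3/2-o(1)},\qquad n\le\Delta^dw\,\Delta^{1+o(1)}+O(m\Delta)\le\Delta^{d+5/2+o(1)}.$$

We build one instance for each $\xi\in\{\pm1\}^\Delta$, using the same $\xi$ in all banks. The minimum energy of each instance is at least the value that exact banks would give.

Now fix optimal port spins for the instance with exact banks, set $z_i=\pi_i$, and choose $\xi$ at random. By Hoeffding's inequality, a given row has $|u|>T/2$ with probability at most $2\exp(-\log^2\Delta/8)$. There are only $\Delta^{O(1)}$ rows, so some $\xi$ attains equality.

The least of the $2^\Delta\le2^{m^{1/3}}$ optima thus determines the maximum cut of $H$. As $m\ge n^{1-1/(d+5/2)-o(1)}$, this completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** The algorithms are Propositions 10–12. For the lower bounds, place a single bank with at least $m$ gates, and all the wires, at one point. After Lemma 14, the graph is covered by $O(1)$ cliques.

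At level $2$, it has $O(m^2)$ vertices. At level $5/2$, it has $m^{5/3+o(1)}$ vertices, and there are $2^{m^{2/3+o(1)}}$ sign vectors to try. In both cases $m\geq n^{1-1/\lambda-o(1)}$. ∎

## 6 Conclusion and further directions

Among labeling problems with a finite symmetric cost matrix, the square-root phenomenon and its weak version are the first two of exactly four subexponential behaviors on geometric graphs. The other two have exponents $1-1/(d+2)$ and $1-1/(d+5/2)$. We close with three open problems.

Our algorithms apply to unit disks and unit balls, but our lower bounds use more general objects.

**Problem 1.** What is the classification for unit disk graphs, or for connected objects in the plane?

Hard constraints, such as those in [10, 14], lie outside Theorem 1.

**Problem 2.** Which exponents occur when $M$ may have infinite entries?

Finally, our upper and lower bounds agree only up to a factor $n^{o(1)}$ in the logarithm of the running time.

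**Problem 3.** Can every problem of level $0$ be solved in time $2^{O(n^{1-1/d})}$?

## References

1. F. Annexstein, M. Baumslag. A unified approach to off-line permutation routing on parallel networks. SPAA 1990.
2. S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *J. Comput. Syst. Sci.* 58, 1999.
3. B. Awerbuch. Complexity of network synchronization. *J. ACM* 32, 1985.
4. M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. C. van der Zanden. A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric intersection graphs. *SIAM J. Comput.* 49, 2020.
5. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
6. P. J. Carstensen. Complexity of some parametric integer and network programming problems. *Math. Program.* 26, 1983.
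7. D. Cohen, M. Cooper, P. Jeavons, A. Krokhin. A maximal tractable class of soft constraints. *J. Artif. Intell. Res.* 22, 2004.
8. J. Greilhuber, D. Marx, G. Osipov, M. Piecyk, P. Rzążewski, S. Živný. Tight algorithms for conservative finite-valued CSPs parameterized by treewidth. arXiv:2611.16729, 2026.
9. M. Karpinski, W. Schudy. Linear time approximation schemes for the Gale–Berlekamp game and related minimization problems. STOC 2009.
10. S. Kisfaludi-Bak, K. Okrasa, P. Rzążewski. Computing list homomorphisms in geometric intersection graphs. arXiv:2202.08896, 2022.
11. J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM* 49, 2002.
12. D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
13. V. Kolmogorov, S. Živný. The complexity of conservative valued CSPs. *J. ACM* 60, 2013.
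14. M. Marin, R. Watrigant. Small independent sets versus small separator in geometric intersection graphs. arXiv:2604.26533, 2026.
15. K. Okrasa, P. Rzążewski. Subexponential algorithms for variants of the homomorphism problem in string graphs. *J. Comput. Syst. Sci.* 109, 2020.
16. R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
17. D. M. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26, 1978.
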